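# A matching lower bound on the query complexity for testing generalized Reed-Muller codes over large fields of characteristic two

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $k(d,q)$ be the least number of queries with which one can locally test whether a function $f:\mathbb F_q^n\to\mathbb F_q$ has degree at most $d$. Over prime fields this number is governed by the minimum distance of the dual code. Over non-prime fields the dual distance, roughly $q^{d/(q-1)}$, is the best published lower bound. The best published test, due to Ron-Zewi and Sudan, makes $q^{O(1)}(3q)^{d/q}$ queries. It was left open whether the constant $3$ in the base is necessary.

We show that it is necessary over large fields of characteristic two, and we determine the query complexity there up to a factor $1+o(1)$. If $q=2^s$ and $d=(r-1)q+e$, with $0.55q\le e<q$ and $r\le (s-22)/7$, then
$$k(d,q)=\bigl(1+O(q^{-3/4})\bigr)\,3^r e\,q^{r-1}.$$
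In particular, for $d=rq-1$ the basic constraint of Ron-Zewi and Sudan is asymptotically optimal. The lower bound holds for adaptive testers with two-sided error. The same formula gives the spanning weight of the dual Reed-Muller code.

The main technical contribution is a proof that, in this range, a parity check detecting the monomial $(x_1\cdots x_{2r})^{q/2}$ cannot be supported on fewer than $3^r$ affine subspaces of dimension $r$. The case of fixed $q$ and $d\to\infty$ remains open.

# 1 Introduction

This paper determines, in a range of parameters, the query complexity of testing Reed-Muller codes over fields of characteristic two and the spanning weight of their duals. We write $\mathrm{RM}[n,d,q]$ for the space of functions $\mathbb F_q^n\to\mathbb F_q$ computed by polynomials of total degree at most $d$. The characteristic of $\mathbb F_q$ is denoted by $p$.

## 1.1 Testing Reed-Muller codes

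Let $\delta(f)$ be the relative Hamming distance from $f$ to $\mathrm{RM}[n,d,q]$. A $(k,\epsilon)$-tester makes at most $k$ queries to $f$, always accepts codewords, and rejects every $f$ with probability at least $\epsilon\,\delta(f)$. Following [RZS12], the *query complexity* $k(d,q)$ is the least $k$ for which some $\epsilon>0$ admits a $(k,\epsilon)$-tester for every $n$.

For $d<q-q/p$ one has $k(d,q)=d+2$ [RS96, FS95], and over the binary field $k(d,2)=2^{d+1}$ [AKK+05]. For general $q$, Kaufman and Ron [KR06] analyzed the test that reads a whole affine subspace of dimension $\lceil (d+1)/(q-q/p)\rceil$; see also [JPRZ09] for prime $q$. This test is nearly optimal over prime fields. Over other fields Ron-Zewi and Sudan [RZS12] showed that it is wasteful, by proving
$$k(d,q)\le 3q^4\,(3q)^{(d+1)/q}.$$
They singled out the constant in the base as the serious loss in this bound. In characteristic two their method gives exactly $3$, while the known lower bound suggests a constant close to $1$. Minzer and Zheng [MZ23] later proved that this test has essentially optimal soundness. The gap of $\mathrm{poly}(q)\,3^{d/q}$ in the number of queries remained.

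Our main theorem closes this gap when $q$ is a large power of two.

**Theorem 1.1 (Main).** *Let $r\ge1$, and let $q\ge 2^{22}\cdot 81^r$ be a power of two. Let $d=(r-1)q+e$, where*
$$q/2+100\cdot 9^r\sqrt q\ \le\ e\ \le\ q-1 .$$
*Then*
$$3^r\,(e-3^r)\,q^{r-1}\ \le\ k(d,q)\ \le\ (3e+1)(3q-3)^{r-1}.$$
*For $e=q-1$ the upper bound improves to $(3q-3)^r$.*

The two bounds differ by a factor $1+O(3^r/q)=1+O(q^{-3/4})$. The permitted range contains every $e$ between $0.55q$ and $q-1$. For $d=rq-1$ the theorem gives
$$k(rq-1,q)=(1-o(1))\,(3q)^r,$$
whereas the dual distance is $(r+1)q^r$. The upper bound in this case is attained by the convolution of $r$ copies of the bivariate constraint of [RZS12].

The lower bound also applies to adaptive algorithms with two-sided error. With fewer queries, no algorithm has any advantage in distinguishing a random codeword from a suitable random function at distance at least $q^{-r-1}$ from the code.

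We stress what is not proved. The theorem requires $d=O(q\log q)$, and it concerns only degrees whose residue modulo $q$ exceeds $q/2$. In this range $3^r\le q^{1/4}$, so the theorem does not exclude a bound $q^{O(1)}(cq)^{d/q}$ with $c<3$. It does show that such a bound cannot be obtained as in [RZS12], by convolving copies of a better constraint for a degree $rq-1$ with $r$ fixed and $q$ large. We expect that $3$ is also the right constant when $q$ is a fixed large power of two and $d\to\infty$.

## 1.2 Spanning weight

The *spanning weight* of a linear code is the least $w$ such that the code is spanned by its words of weight at most $w$. The dual of $\mathrm{RM}[n,d,q]$ is $\mathrm{RM}[n,n(q-1)-d-1,q]$, and its minimum distance is classical [DGM70]. Ding and Key [DK00] studied when the words of minimum weight span a Reed-Muller code. Over non-prime fields they usually do not, and [RZS12] pointed out how little is known about the weight that is needed. Our proof gives the following.

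**Corollary 1.2.** *For $r,q,e,d$ as in Theorem 1.1 and every $n\ge 2r$, the spanning weight of $\mathrm{RM}[n,n(q-1)-d-1,q]$ lies between $3^r(e-3^r)q^{r-1}$ and $(3e+1)(3q-3)^{r-1}$.*

For $e\le q-r-1$ the minimum distance of this code is $(e+r+1)q^{r-1}$. Thus the ratio of the spanning weight to the minimum distance is $(1+o(1))3^r$.

## 1.3 Qualitative description and techniques

The bivariate constraint of [RZS12] is supported on three concurrent lines, and it detects the monomial $(xy)^{q/2}$. Its $r$-fold convolution is supported on $3^r$ subspaces of dimension $r$, and it detects $(x_1\cdots x_{2r})^{q/2}$. We show that every parity check detecting this monomial is essentially as large. There are two steps.

First, we show that a light parity check of the relevant degree is supported on a few affine subspaces of dimension $r$, each of which contributes about $eq^{r-1}$ points. Statements of this type are known for weights close to the minimum [DGM70, KT70, Led12]. Our proof uses the Cayley-Bacharach theorem and the Weil bound to find many collinear triples in the support. It then finds a subspace by an argument of Balog-Szemerédi-Freiman type.

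Second, and mainly, we count the subspaces. After a reduction we may assume that they all pass through the origin. We select a set $W$ of vectors that lie in maximal subfamilies. To each $v\in W$ we attach a linear form $\beta_v$, which records what the subspaces through $v$ detect. These forms have three properties.

- They satisfy $\beta_v(v)=0$.
- Every vector $w$ equals $\sum_v\beta_v(w)\,v$.
- If $\beta_v(w)\neq0$, then the subspaces containing $v$ but not $w$ give a solution of the same problem for $r-1$.

The second property makes the matrix $(\beta_v(w))$ idempotent. Hence each of its nonzero entries lies in a triangle of nonzero entries. A suitably chosen triangle gives three smaller solutions whose sizes sum to at most the size of the original one. This is the source of the factor $3$.

The extremal arrangement corresponds to the join of $r$ three-point sets, which is one of the van Kampen-Flores complexes (see [BKK02]). This analogy suggested the induction, but no topology is used.

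**Organization.** Section 2 introduces parity checks and reduces the main theorem to two statements about them. Section 3 counts subspaces and gives the matching construction. Section 4 proves that light checks are supported on few subspaces and completes the proof.

# 2 Background and restatement of problem

From now on $q$ is a power of two, $\mathbb F=\mathbb F_q$ and $Q=q/2$. Note that $(a+b)^Q=a^Q+b^Q$ for polynomials, and that $(c^Q)^2=c$ for $c\in\mathbb F$. A *flat* is an affine subspace.

## 2.1 Checks

A *check* on a finite affine space $V$ over $\mathbb F$ is a function $\lambda:V\to\mathbb F$. It acts on functions by
$$\lambda(g)=\sum_{x\in V}\lambda(x)g(x).$$
Its *weight* is the size of its support. It has *strength $a$* if $\lambda(g)=0$ for all polynomials $g$ of degree at most $a$. We do not require $a$ to be maximal. The checks of strength $d$ on $\mathbb F^n$ form the dual of $\mathrm{RM}[n,d,q]$.

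We use three operations on a check $\lambda$ of strength $a$.

- For a polynomial $g$, the pointwise product $g\lambda$ has strength $a-\deg g$.
- For an affine map $\pi$, the *pushforward* $\pi_*\lambda$ is defined by $(\pi_*\lambda)(g)=\lambda(g\circ\pi)$. It has strength $a$, and it is supported on the image of the support of $\lambda$.
- If $\lambda'$ has strength $a'$, then the check $\lambda\otimes\lambda'$ on the product space has strength $a+a'+1$. This is the convolution operation of [RZS12].

**Fact 2.1** ([DGM70]). *A nonzero check of strength $j(q-1)+b$, where $j\ge0$ and $0\le b\le q-2$, has weight at least $(b+2)q^j$. In particular the weight is at least $bq^j$, and this weaker bound holds for all $0\le b\le q$.*

If a point $x$ lies outside each of $j$ given flats, then there is a polynomial of degree at most $j$ that vanishes on these flats but not at $x$. Indeed, one multiplies one affine function for each flat. We use this repeatedly.

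**Lemma 2.2.** *A check of strength $j(q-1)+D-1$ that is supported on at most $D$ flats of dimension at most $j$ is zero.*

*Proof.* Suppose that $\lambda\ne0$, and pass to a minimal subfamily covering its support. Some point $x$ of the support lies in exactly one member $L$. Take $g$ of degree at most $D-1$ that vanishes on the other members but not at $x$. Then $g\lambda$ is a nonzero check of strength $j(q-1)$ supported on $L$. This is impossible, because every function on $L$ has degree at most $j(q-1)$. $\square$

## 2.2 Checks vs. testers

Put
$$f_r=(x_1x_2\cdots x_{2r})^Q .$$
This is the canonical monomial of degree $rq$ in the sense of [RZS12]. We will prove the following two statements.

**Theorem 2.3.** *Let $r,q,e,d$ be as in Theorem 1.1. Every check $\lambda$ on $\mathbb F^{2r}$ of strength $d$ with $\lambda(f_r)\neq0$ has weight at least $3^r(e-3^r)q^{r-1}$.*

**Proposition 2.4.** *Let $q\ge4$, let $d=(r-1)q+e$ with $Q\le e\le q-1$, and let $n\ge2r$. The checks of strength $d$ on $\mathbb F^n$ are spanned by those of weight at most $(3e+1)(3q-3)^{r-1}$. If $e=q-1$, then weight $(3q-3)^r$ suffices.*

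*Proof of Theorem 1.1 and Corollary 1.2.* Theorem 2.3 extends to checks on $\mathbb F^n$ for $n\geq 2r$, by pushing forward to the first $2r$ coordinates. Since $f_r\notin\mathrm{RM}[n,d,q]$, every spanning set of the dual contains a check with $\lambda(f_r)\ne0$. Together with Proposition 2.4, this proves Corollary 1.2.

Now let $S$ be a set of fewer than $3^r(e-3^r)q^{r-1}$ points. Every check of strength $d$ supported on $S$ annihilates $f_r$, so $f_r$ agrees on $S$ with a codeword. Hence a uniform codeword and a uniform element of $f_r+\mathrm{RM}[n,d,q]$ have the same distribution on $S$. It follows that an algorithm making this few queries, adaptive or not, accepts the two with the same probability. Every element of the coset has degree $rq\le(r+1)(q-1)$, so its distance from the code is at least $q^{-r-1}$. This proves the lower bound.

For the upper bound, note that $\lceil(d+1)/Q\rceil=2r$. By [KR06], the restriction of $f$ to a random flat of dimension $2r$ has degree greater than $d$ with probability at least $\epsilon_0\delta(f)$, where $\epsilon_0>0$ does not depend on $n$. Apply to this restriction a uniformly random check from the spanning set of Proposition 2.4 for $\mathbb F^{2r}$. This reduces the rejection probability by a factor independent of $n$. If $n<2r$, first add dummy variables. $\square$

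# 3 Checks supported on few flats

**Lemma 3.1 (Main technical lemma).** *Let $r,D\ge1$ and $q\ge8D^2$. Let $\lambda$ be a check on $\mathbb F^{2r}$ of strength $(2r-1)Q+D$ with $\lambda(f_r)\ne0$. If $\lambda$ is supported on $D$ flats of dimension at most $r$, then $D\ge3^r$.*

Families of flats are indexed, so they may contain repetitions. Given a family $\mathcal L$ and a point $v$, we use two pieces of notation.

- $\mathcal L_v$ is the subfamily of members that contain $v$.
- $J_v$ is the ideal of polynomials that vanish on every member not containing $v$.

Thus if $\lambda$ is supported on $\mathcal L$ and $g\in J_v$, then $g\lambda$ is supported on $\mathcal L_v$.

## 3.1 Reduction to subspaces through the origin

We begin with a partition of unity. Arguments of this kind are familiar from the study of ideals of subspace arrangements [DS02].

**Lemma 3.2.** *Let $\mathcal L$ be a family of at most $D$ flats in a nonzero vector space.*

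1. *The constant $1$ is a sum of polynomials of degree at most $D$, each belonging to some $J_v$.*
2. *Suppose that all members are linear subspaces. For every linear form $\ell$ and every $M\ge D$, the polynomial $\ell^M$ is a sum of homogeneous polynomials of degree $M$, each belonging to some $J_v$ with $v\ne0$.*

*Proof.* For a polynomial $g$, let $\mathcal S(g)$ be the subfamily of members on which $g$ does not vanish identically. If some point $v$ lies in every member of $\mathcal S(g)$, then $g\in J_v$.

Otherwise the equations of these members are inconsistent. So $1=\sum_{L\in\mathcal S(g)}\ell_L$, where each $\ell_L$ is an affine function vanishing on $L$. Replace $g$ by the terms $g\ell_L$. Each of them satisfies $|\mathcal S(g\ell_L)|<|\mathcal S(g)|$. Starting from $g=1$, the process ends after at most $D$ rounds. This proves the first part.

For the second part, consider terms $g\,\ell^{M-j}$, where $g$ is a product of $j$ linear forms and $|\mathcal S(g)|\le D-j$. If some nonzero $v$ lies in every member of $\mathcal S(g)$, then the term belongs to $J_v$. Otherwise $\mathcal S(g)$ is nonempty, so $j<M$, and its members intersect in $0$. Hence $\ell=\sum_{L\in\mathcal S(g)}\ell_L$, where each $\ell_L$ is a linear form vanishing on $L$. Substitute this sum for one factor $\ell$ and continue. $\square$

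The next lemma is the form of Lemma 3.1 that is suited to induction.

**Lemma 3.3.** *Let $r\ge0$, $D\ge1$ and $q\ge8D^2$. Let $\mathcal L$ be a family of at most $D$ linear subspaces of $\mathbb F^{2r}$, each of dimension at most $r$. Suppose that $\lambda$ is supported on $\mathcal L$, has strength $rq-1$, and satisfies $\lambda(f_r)\ne0$. Then at least $3^r$ members of $\mathcal L$ have dimension exactly $r$.*

*Proof of Lemma 3.1 from Lemma 3.3.* By the first part of Lemma 3.2, there are a point $v$ and a polynomial $g\in J_v$ of degree at most $D$ with $\lambda(gf_r)\ne0$. The check $\lambda_1=g\lambda$ has strength $(2r-1)Q$ and is supported on flats through $v$. A translation changes $f_r$ by a polynomial of degree at most $(2r-1)Q$. We may therefore assume that $v=0$.

Define
$$\lambda_2(x)=\sum_{c\in\mathbb F^*}c^r\lambda_1(cx).$$
This check is supported on the same linear subspaces. For a monomial $m$ we have
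$$\lambda_2(m)=\lambda_1(m)\sum_{c\in\mathbb F^*}c^{\,r-\deg m}.$$
The sum equals $1$ if $\deg m\equiv rq\pmod{q-1}$, and it equals $0$ otherwise. In particular $\lambda_2(f_r)\neq0$.

If $\deg m<rq$ and $\deg m\equiv rq\pmod{q-1}$, then $\deg m\le rq-(q-1)\le(2r-1)Q$, so $\lambda_1(m)=0$. Hence $\lambda_2$ has strength $rq-1$, and Lemma 3.3 applies. $\square$

## 3.2 Proof of Lemma 3.3

We use induction on $r$. For $r=0$ the space is a point and $f_0=1$. The hypothesis says that $\lambda\ne0$, so $\mathcal L$ is nonempty. Now let $r\ge1$ and $V=\mathbb F^{2r}$, and scale $\lambda$ so that $\lambda(f_r)=1$.

**An alternating form.** The map
$$(\ell_1,\dots,\ell_{2r})\ \mapsto\ \lambda\bigl((\ell_1\cdots\ell_{2r})^Q\bigr)^2$$
is multilinear in the linear forms $\ell_i$. It is also alternating. Indeed, $\ell^{2Q}=\ell$ as a function, so a repeated argument lowers the degree to at most $(r-1)q+1\le rq-1$. The map takes the value $1$ at the coordinate forms, so it is the determinant.

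Now fix a polynomial $g$ of degree at most $Q$. For the same reasons, $\lambda(g\,(\ell_1\cdots\ell_{2r-1})^Q)^2$ is multilinear and alternating in $\ell_1,\dots,\ell_{2r-1}$. Hence there is a unique linear form $\psi(g)$ on $V$ such that
$$\lambda\bigl(g\,(\ell_1\cdots\ell_{2r-1})^Q\bigr)^2=\det\bigl(\psi(g),\ell_1,\dots,\ell_{2r-1}\bigr)\tag{1}$$
for all linear forms $\ell_i$. The map $\psi$ is additive, and
$$\psi(cg)=c^2\psi(g)\quad(c\in\mathbb F),\qquad \psi(\ell^Q)=\ell\quad(\ell\text{ a linear form}).\tag{2}$$
If $\ell_1,\dots,\ell_{2r-1}$ is a basis of the forms vanishing at a vector $w\ne0$, then (1) is nonzero exactly when $\psi(g)(w)\ne0$.

**The forms $\beta_v$.** Consider the subfamilies $\mathcal L_v$ with $v\neq0$. For each one that is maximal under inclusion, choose one vector $v$ defining it. Let $W$ be the set of chosen vectors. It has two properties.

- Every $J_v$ with $v\ne0$ is contained in $J_u$ for some $u\in W$.
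- If $u,v\in W$ are distinct, then some member contains $v$ but not $u$. Hence every polynomial in $J_u$ vanishes at $v$.

Let $M$ be the power of two with $D\le M<2D$, and put $N=Q/M$. Then $N$ is a power of two, and $N>q/(4D)\ge D+1$.

For each $v\in W$, choose a product $G_v$ of $M$ linear forms, all equal to $1$ at $v$, such that every member not containing $v$ lies in the kernel of one factor. Then $G_v\in J_v$ and $G_v(v)=1$. Define
$$\beta_v=\psi(G_v^N).$$

**Claim 3.4.** *Let $v\ne0$, and let $g\in J_v$ have degree at most $q-D$. Then $\lambda(gF)=0$ for every function $F$ that is invariant under translation along the line $\mathbb Fv$.*

*Proof.* Let $\pi:V\to V/\mathbb Fv$ be the quotient map. The check $\pi_*(g\lambda)$ is supported on the images of the members of $\mathcal L_v$, which have dimension at most $r-1$. It has strength $(r-1)q+D-1$. By Lemma 2.2 it is zero. $\square$

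**Claim 3.5.** *Let $v\in W$. Then $\beta_v(v)=0$. Moreover, if $h\in J_v$ is homogeneous of degree $M$ and $h(v)=0$, then $\psi(h^N)=0$.*

*Proof.* Choose coordinates $x,y_1,\dots,y_{2r-1}$ with $x(v)=1$ and all $y_i(v)=0$. Every polynomial in the $y_i$ is invariant along $v$. Since $Q\le q-D$, Claim 3.4 gives $\lambda(G_v^N(y_1\cdots y_{2r-1})^Q)=0$. This says that $\beta_v(v)=0$.

The polynomial $h$ has no term $x^M$, so it lies in the ideal generated by the $y_i$. Writing $h^N=h\cdot h^{N-1}$, we obtain
$$h^N=\sum_{|\alpha|=N-1}g_\alpha\,y^\alpha,\qquad g_\alpha\in J_v,\quad \deg g_\alpha\le Q-N+1 .$$
The $Q$-th power of a product of $2r-1$ distinct coordinates has the form $x^{aQ}F(y)$ with $a\in\{0,1\}$. The polynomial $g_\alpha x^{aQ}$ lies in $J_v$ and has degree at most $q-N+1\le q-D$. By Claim 3.4, the alternating form (1) for $g=h^N$ vanishes on every $(2r-1)$-subset of a basis. So $\psi(h^N)=0$. $\square$

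**Claim 3.6.** *Every $w\in V$ satisfies $w=\sum_{v\in W}\beta_v(w)\,v$.*

*Proof.* Let $\ell$ be a linear form. By the second part of Lemma 3.2, we can write $\ell^M=\sum_{v\in W}g_v$, with each $g_v\in J_v$ homogeneous of degree $M$. Evaluating at $v\in W$ gives $g_v(v)=\ell(v)^M$. Thus
$$h_v=g_v-\ell(v)^MG_v$$
belongs to $J_v$ and vanishes at $v$. Since $N$ is a power of two,
$$\ell^Q=\sum_{v\in W}g_v^N=\sum_{v\in W}\bigl(\ell(v)^QG_v^N+h_v^N\bigr).$$
Apply $\psi$. By (2) and Claim 3.5, we get $\ell=\sum_v\ell(v)\beta_v$. Evaluating at $w$ shows that $\ell$ takes the same value on the two sides of the claimed identity. This holds for every $\ell$. $\square$

**Passing to $r-1$.** For $v,w\in W$, write $v\to w$ if $\beta_v(w)\ne0$. Let $n(v,w)$ be the number of $r$-dimensional members of $\mathcal L$ that contain $v$ but not $w$.

**Claim 3.7.** *If $v\to w$, then $n(v,w)\ge3^{r-1}$.*

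*Proof.* Since $\beta_v(v)=0\neq\beta_v(w)$, the vectors $v$ and $w$ are linearly independent. Let $z_1,\dots,z_{2r-2}$ be a basis of the forms vanishing on both. Let $x$ be a form with $x(v)=1$ and $x(w)=0$. Put
$$\pi=(z_1,\dots,z_{2r-2}):V\to\mathbb F^{2r-2},\qquad \nu=\pi_*\bigl(G_v^N\,x^Q\,\lambda\bigr).$$
The multiplier $G_v^Nx^Q$ has degree $q$, so $\nu$ has strength $(r-1)q-1$. The forms $x,z_1,\dots,z_{2r-2}$ are a basis of the forms vanishing at $w$. Since $\beta_v(w)\neq0$, it follows that
$$\nu(f_{r-1})=\lambda\bigl(G_v^N\,(xz_1\cdots z_{2r-2})^Q\bigr)\ne0 .$$
Finally, $\nu$ is supported on the subspaces $\pi(L)$ with $L\in\mathcal L_v$. Each has dimension at most $r-1$, with equality only if $\dim L=r$ and $w\notin L$. The claim follows from the induction hypothesis. $\square$

**The triangle.** Let $D_r$ be the number of $r$-dimensional members of $\mathcal L$, and let $n(v)$ be the number of these that contain $v$.

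Every $w\in W$ is nonzero, so by Claim 3.6 there is a $v$ with $v\to w$. The finite directed graph on $W$ therefore contains a directed cycle. The function $n(\cdot)$ cannot decrease strictly along every edge of a cycle. So we can fix an edge
$$v\to w\qquad\text{with}\qquad n(v)\le n(w).$$
Applying $\beta_v$ to the identity of Claim 3.6 gives
$$0\ne\beta_v(w)=\sum_{u\in W}\beta_v(u)\,\beta_u(w).$$
Hence there is a $u$ with $v\to u$ and $u\to w$.

For an $r$-dimensional member $L$, let $a,b,c\in\{0,1\}$ indicate whether $L$ contains $v,u,w$ respectively. Inspecting the four values of $(a,c)$ shows that
$$a(1-b)+b(1-c)+a(1-c)\ \le\ 1+a-c .$$
Summing over $L$ and using Claim 3.7 three times, we obtain
$$3\cdot3^{r-1}\ \le\ n(v,u)+n(u,w)+n(v,w)\ \le\ D_r+n(v)-n(w)\ \le\ D_r .$$
This proves Lemma 3.3. $\square$

## 3.3 Tightness of the bound

We now prove Proposition 2.4. The argument follows [RZS12]. The only new ingredient is a shortened version of their bivariate constraint.

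**Lemma 3.8.** *Let $q\geq4$ and $1\le e\le q-1$. There is a check $\lambda_e$ on $\mathbb F^2$ of strength $e$ and weight at most $3e+1$ with $\lambda_e(x^Qy^Q)=1$. For $e=q-1$ the weight can be taken to be $3q-3$.*

*Proof.* By interpolation at $0$ and at $e$ other points, there is a check $\partial$ on $\mathbb F$, supported on these points, with $\partial(t)=1$ and $\partial(t^j)=0$ for all other $0\le j\le e$. Define
$$\lambda_e(g)=\partial\bigl(g(t,0)\bigr)+\partial\bigl(g(0,t)\bigr)+\partial\bigl(g(t,t)\bigr).$$
Its weight is at most $3e+1$. If $\deg g\le e$, then each of the two linear coefficients of $g$ is counted twice, so $\lambda_e(g)=0$. Also $\lambda_e(x^Qy^Q)=\partial(t^q)=\partial(t)=1$.

For $e=q-1$ we have $\partial(g)=\sum_{t\ne0}t^{-1}g(t)$, which does not use the point $0$. $\square$

The check $\lambda_{q-1}$ is exactly the constraint of [RZS12] for $p=2$.

*Proof of Proposition 2.4.* Let $\mathcal F$ be the space of functions annihilated by all checks of strength $d$ within the stated weight bound. Pushforwards preserve strength and do not increase weight, so $\mathcal F$ is invariant under all affine maps. It contains $\mathrm{RM}[n,d,q]$, and we must show that it is no larger.

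By the monomial extraction lemma [KS07, Lemma 4.2], $\mathcal F$ is spanned by the monomials it contains, where all exponents are at most $q-1$. Apply the substitutions $x_i\mapsto x_i+1$ and $x_i\mapsto x_i+x_j$ and use Lucas's theorem. We see that this set of monomials is closed under two moves:

- deleting a binary digit $2^a$ from an exponent;
- transferring such a digit to another exponent, provided that the latter stays at most $q-1$.

Suppose that $\mathcal F$ contains a monomial of degree $b>d$, with $b$ minimal. Let $2^a$ be the smallest digit occurring in its exponents. Then $b-2^a\le d<rq$, and $2^a$ divides both $b$ and $rq$. Hence $b\le rq$.

Suppose that fewer than $\lfloor b/Q\rfloor$ exponents are at least $Q$. Then the residues of the exponents modulo $Q$ sum to at least $Q$. Since $n\ge2r$, some exponent is below $Q$. We transfer digits smaller than $Q$ to it until it is at least $Q$. Repeating this, we reach a monomial with exactly $\lfloor b/Q\rfloor$ exponents that are at least $Q$. We then transfer all remaining small digits to one of these exponents.

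Thus, as in [RZS12, Lemma 4.8], the space $\mathcal F$ contains either $f_r$ or a monomial
$$x_1^{e'}(x_2\cdots x_{2r-1})^Q\qquad\text{with } e<e'\le q-1 .$$
The first is detected by $\lambda_e\otimes\lambda_{q-1}^{\otimes(r-1)}$. The second can occur only if $e<q-1$. It is detected by $\mu\otimes\lambda_{q-1}^{\otimes(r-1)}$, where $\mu$ is a check on $e'+1\le q\le3e+1$ points of $\mathbb F$ that has strength $e'-1$ and satisfies $\mu(x^{e'})\ne0$. Both checks have strength $d$ and obey the weight bound. This contradicts the definition of $\mathcal F$. $\square$

# 4 Proof of Theorem 2.3

To apply Lemma 3.1 we need to know that light checks are supported on few flats.

**Lemma 4.1.** *Let $r,K\ge1$, $q\ge2^{22}K^4$ and $q/2+100K^2\sqrt q\le e\le q-1$. Let $\lambda\ne0$ be a check on $\mathbb F^n$ of strength $(r-1)q+e$ and weight at most $Kq^r$. Then, for some $D\le2K$, the check $\lambda$ is supported on $D$ flats of dimension at most $r$, and its weight is at least $D(e-D)q^{r-1}$.*

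We prove this in stages. Section 4.1 treats checks on the plane. Section 4.2 uses plane sections to find many collinear triples, and Section 4.3 turns these into one flat with many points. Section 4.4 covers the whole support and deduces Theorem 2.3.

## 4.1 Finding a line in the plane

We use two classical facts about plane curves.

- Let $F,G$ be coprime bivariate polynomials of degrees $c,j\geq 1$. Then any set of their common zeros imposes independent conditions on the polynomials of degree at most $c+j-2$ (see [EGH96]).
- A bivariate polynomial of degree $c$ that is irreducible over $\mathbb F$ has at most $q+c^2\sqrt q$ zeros in $\mathbb F^2$. If it is absolutely irreducible, this follows from the bound $q+1+(c-1)(c-2)\sqrt q$ of [AP96]. Otherwise Bézout's theorem, applied to conjugate factors, gives at most $c^2$ zeros.

**Lemma 4.2.** *Let $T\ge1$ and $q\ge128T$. Let $\mu\ne0$ be a check on $\mathbb F^2$ of weight at most $Tq$ and strength $q/2+18T^2\sqrt q$. Then some line contains at least $q/2$ points of its support.*

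*Proof.* By counting coefficients, some nonzero polynomial of degree at most $\sqrt{2Tq}$ vanishes on the support. Multiply $\mu$ by its irreducible factors one at a time, stopping just before the product becomes zero. We obtain a nonzero check $\mu'$ supported on the zeros of an irreducible polynomial $F$, of degree $c\le\sqrt{2Tq}\le q/8$. The check $\mu'$ has an integer strength
$$a>q/2+16T^2\sqrt q .$$
If $c=1$, we are done by Fact 2.1. So suppose that $c\ge2$.

Put $j=a-c$, so that $j\ge c$. Suppose that a polynomial of degree at most $j$, not divisible by $F$, vanished on the support of $\mu'$. Then this support would impose independent conditions in degree $a$, which would force $\mu'=0$. Hence evaluation on the support is injective on the polynomials of degree at most $j$ modulo $F$. The weight of $\mu'$ is therefore at least
$$\binom{j+2}{2}-\binom{j-c+2}{2}\ \ge\ c(a-2c)\ \ge\ cq/4 .$$
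This gives $c\le4T$. Comparing with the number of zeros of $F$, we get
$$2a\ \le\ ca\ \le\ q+c^2\sqrt q+2c^2\ \le\ q+32T^2\sqrt q,$$
a contradiction. $\square$

## 4.2 Finding many collinear triples

Let $\Delta(S)$ be the number of ordered triples of distinct collinear points in $S$.

**Lemma 4.3.** *Let $q\ge2^{22}K^4$. Let $\lambda\ne0$ be a check on $\mathbb F^n$ of strength $(r-1)(q-1)+q/2+72K^2\sqrt q$, whose support $S$ has size at most $Kq^r$. Then $\Delta(S)\ge q^{2r+1}/128$.*

*Proof.* By Fact 2.1, $|S|\ge q^r/2$. Choose independent uniformly random affine maps $A:\mathbb F^n\to\mathbb F^{r-1}$ and $B:\mathbb F^n\to\mathbb F^2$. The indicator of $\{A=0\}$ has degree at most $(r-1)(q-1)$. Therefore
$$\mu=B_*\bigl(\mathbf 1_{A=0}\,\lambda\bigr)$$
has strength $q/2+72K^2\sqrt q$.

The size of $S\cap\{A=0\}$ is a sum of pairwise independent indicators, with mean between $q/2$ and $Kq$. By Chebyshev's inequality it lies between $1$ and $2Kq$, except with probability at most $2/q$. Given such an $A$, fix a point of this set. With probability at least $1-2K/q$, no other point of the set has the same image under $B$, and then $\mu\ne0$. So with probability at least $1/2$, Lemma 4.2 applies to $\mu$ with $T=2K$.

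Independently, choose a uniformly random nonconstant affine function $C$ on $\mathbb F^2$. Its zero set is any given line with probability at least $1/(2q^2)$. The set
$$\Sigma=\{A=0,\ C\circ B=0\}$$
is the zero set of a uniformly random affine map $\mathbb F^n\to\mathbb F^r$. We have shown that $|S\cap\Sigma|\ge q/2$ with probability at least $1/(4q^2)$. In that event $S\cap\Sigma$ contains at least $q^3/16$ ordered triples of distinct points.

Three distinct points lie in $\Sigma$ with probability $q^{-2r}$ if they are collinear, and with probability $q^{-3r}$ otherwise. Taking expectations,
$$q/64\ \le\ \Delta(S)\,q^{-2r}+K^3 .$$
Since $K^3\le q/128$, the lemma follows. $\square$

## 4.3 Finding a flat

**Lemma 4.4.** *Let $q\ge2^{22}K^4$, and let $S\subseteq\mathbb F^n$ satisfy $|S|\le Kq^r$ and $\Delta(S)\ge q^{2r+1}/128$. Then some flat of dimension at most $r$ contains at least $q^r/(2^{15}K^3)$ points of $S$.*

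*Proof.* Choose a nonempty $S'\subseteq S$ that maximizes $\Delta(S')/|S'|^{3/2}$. Write $m=|S'|$ and $\Delta(S')=\eta qm^2$, so that $\eta\le1$. Comparison with $S$ gives $\eta\sqrt m\ge q^{r/2}/(128K^{3/2})$. Hence
$$\eta\ge\frac1{128K^2},\qquad m\ge\frac{q^r}{2^{14}K^3}.$$
Put $\gamma=12/(\eta q)$. Our assumption on $q$ gives $\gamma\le\eta/16$.

*No hyperplane splits $S'$.* Suppose that a hyperplane $H$ contains a fraction $\alpha$ of $S'$. A collinear triple with two points in $H$ lies in $H$. At most $3m^2$ collinear triples have exactly one point in $H$. By the choice of $S'$,
$$\Delta(S')\le\bigl(\alpha^{3/2}+(1-\alpha)^{3/2}\bigr)\Delta(S')+3m^2 .$$
The expression in parentheses is at most $1-\frac14\min(\alpha,1-\alpha)$. It follows that $\min(\alpha,1-\alpha)\le\gamma$.

*The flat.* Every affine function therefore vanishes either on at most a $\gamma$ fraction of $S'$, or on at least a $1-\gamma$ fraction. Since $\gamma<1/3$, the functions of the second kind form a linear space $U$. Let $L$ be their common zero set. At a point outside $L$, a random element of $U$ is nonzero with probability at least $1/2$. So at most $2\gamma m$ points of $S'$ lie outside $L$. The set $S''=S'\cap L$ thus satisfies
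$$|S''|\ge m/2,\qquad \Delta(S'')\ge(\eta-6\gamma)\,qm^2 .$$
It remains to bound $\dim L$.

*The dimension.* For a uniformly random affine function $\ell$, put
$$Y=\sum_{x\in S''}\bigl(\mathbf 1_{\ell(x)=0}-1/q\bigr).$$
Pairwise independence gives $\mathbb E Y^2\le m/q$. Now expand $\mathbb EY^3$ as a sum over triples. Each triple of distinct collinear points contributes $q^{-2}-q^{-3}$. Each triple of equal points contributes a nonnegative amount. All other triples contribute $0$. Hence
$$\mathbb EY^3\ge\Delta(S'')/(2q^2).$$
With probability $1/(q|L|)$ the function $\ell$ vanishes on $L$, and then $Y\le m$. Otherwise $\ell\notin U$, and then $Y\le\gamma m$. Therefore
$$\frac{(\eta-6\gamma)\,m^2}{2q}\ \le\ \mathbb EY^3\ \le\ \frac{m^3}{q|L|}+\frac{\gamma m^2}{q}.$$
This gives $m/|L|\ge\eta/2-4\gamma\ge\eta/4$. So $|L|\le512K^3q^r<q^{r+1}$, and $\dim L\le r$. $\square$

## 4.4 Covering the support and counting

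*Proof of Lemma 4.1.* Let $S$ be the support of $\lambda$. Put $D_0=2^{15}K^4$, and note that $D_0\le16K^2\sqrt q$.

We choose flats of dimension at most $r$ one after another, each containing at least $q^r/(2^{15}K^3)$ points of $S$ not covered before. The number $j$ of chosen flats can never exceed $D_0$. Suppose that some $x\in S$ is still uncovered. Take $g$ of degree at most $j$ that vanishes on the chosen flats but not at $x$. The check $g\lambda$ is nonzero and is supported on uncovered points of $S$. It satisfies the hypotheses of Lemma 4.3, so Lemma 4.4 supplies the next flat. The process therefore ends with a cover of $S$.

Pass to a minimal subcover, of size $D\le D_0$. Each member $L$ contains a point of $S$ that lies in no other member. Multiply $\lambda$ by a polynomial of degree less than $D$ that vanishes on the other members but not at this point. The result is a nonzero check of strength $(r-1)(q-1)+e-D$, supported on points of $S$ that lie only in $L$. By Fact 2.1 there are at least $(e-D)q^{r-1}$ such points.

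Thus $|S|\ge D(e-D)q^{r-1}$. Since $e-D\ge q/2$ and $|S|\le Kq^r$, we also get $D\le2K$. $\square$

*Proof of Theorem 2.3.* Put $K=3^r$. If the weight of $\lambda$ exceeds $Kq^r$, there is nothing to prove. Otherwise Lemma 4.1 shows that $\lambda$ is supported on $D\le2K$ flats of dimension at most $r$, and that its weight is at least $D(e-D)q^{r-1}$.

We have $q\ge8D^2$. We also have $e\ge Q+D$, so $d\ge(2r-1)Q+D$. Lemma 3.1 therefore gives $D\ge3^r$. The function $D(e-D)$ is increasing for $D\le e/2$, so the weight of $\lambda$ is at least $3^r(e-3^r)q^{r-1}$. $\square$
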